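# Rough parabolic equations below the flow threshold: Itô formula and sharp well-posedness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study divergence-form parabolic equations with transport and multiplicative noise, driven by a weakly geometric $\alpha$-Hölder rough path with $0<\alpha\le 1/2$. We prove the Itô formula, well-posedness, stability and Hölder continuity of solutions when the noise coefficients, and the divergences of the noise vector fields, belong to $C^\gamma$ with $\gamma>1/\alpha-2$. Earlier results need more than $1/\alpha$ derivatives of the vector fields. The exponent $1/\alpha-2$ is optimal for stability.

## 1. Introduction

Consider, on $[0,T]\times\mathbb R^d$,
$$du=(Au+f)\,dt+\sum_\mu(\sigma_\mu\cdot\nabla u+\rho_\mu u)\,d\mathbf Z^\mu .\tag{1.1}$$
Here $A$ is uniformly elliptic, in divergence form, with measurable coefficients, and $\mathbf Z$ is a rough path of regularity $\alpha$.

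**Previous results.**

- Building on [BG, DGHT, HH], Hocquet and Nilssen [HN] treated $\alpha>1/3$, $\sigma\in W^{3,\infty}$ and $\rho\in W^{2,\infty}$. They proved well-posedness in the energy class, and the Itô formula for $F(u)$, $F\in C^2$, when $\rho=0$. For $\rho\ne0$ they obtained a product formula and the formula for $|u|^p$ with $p\ge4$, and left general $F$ open. See also the survey [HHN].
- For inviscid equations, Galeati, Leahy and Nilssen [GLN] proved renormalization for $\alpha>1/3$ and divergence-free $\sigma\in C^3_b$. Arbitrary roughness was treated in [BDFT]. Nilssen and Vean [NV] recently proved the formula for $u^2$, and uniqueness, for every $\alpha$ and $\sigma\in W^{\lfloor1/\alpha\rfloor+1,\infty}$.
- For Brownian transport noise, Agresti, Sauerbrey and Veraar [ASV] proved Hölder continuity of solutions when $\sigma\in C^{3+\delta}$, with a random exponent. They list non-smooth noise and a uniform exponent as open problems.

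These rough-path results all use more than $1/\alpha$ derivatives of $\sigma$, the usual condition for uniqueness of characteristics (see [D]).

**New results.** For every $\alpha\in(0,1/2]$ we assume only
$$\sigma_\mu,\ \operatorname{div}\sigma_\mu,\ \rho_\mu\in C^\gamma,\qquad \gamma>1/\alpha-2 .\tag{1.2}$$
This is two derivatives below the flow threshold for divergence-free fields, and at least one below it in general. For Brownian motion any $\gamma>0$ is allowed. Under (1.2) we prove:

1. a normal form, which turns the rough equation into a classical one with bounded measurable coefficients;
2. the Itô formula for $F\in C^2$, including multiplicative noise, and for $|u|^p$ with every $p\ge2$;
3. existence, uniqueness, strong stability and interior Hölder continuity.

We also show that stability fails for $\gamma<1/\alpha-2$. Finally, we obtain interior Hölder continuity for the SPDE of [ASV] when $\sigma$ and $\operatorname{div}\sigma$ are merely Hölder, with a deterministic exponent.

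**Scope.** Our drivers are Hölder in time, whereas [HN] also allow finite $1/\alpha$-variation. Section 7 shows that stability under (1.2) is false in the variation scale. Our solutions have one spatial derivative, so the inviscid results above are not subsumed.

**Method.** Under (1.2) there is in general no flow. We compose flows of fields mollified at the spatial scale $h^\alpha$ over time steps $h$. The mismatch between two consecutive scales is absorbed into an antisymmetric diffusion matrix and lower-order terms.

We borrow several ideas: log-ODE approximate flows [B], non-commutative sewing [FPM], antisymmetric representations of drifts [O], and time-averaged increments [RV]. Changing variables before applying De Giorgi–Nash–Moser theory is the strategy of [ASV].

## 2. Setting and results

Fix $\alpha\in(0,1/2]$, put $N=\lfloor1/\alpha\rfloor$, and fix non-integers $\gamma,M,\beta$ with
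$$1/\alpha-1<M<\beta<\gamma+1 .$$
Such $M,\beta$ exist exactly when $\gamma>1/\alpha-2$. After a linear change of time we may assume $T\le1$.

We write $C^r$ for the spaces of bounded Hölder functions on $\mathbb R^d$, $D_R$ for the ball of radius $R$, and $L^pE=L^p(0,T;E)$. The notation $f\in L^pW^{-1,p}_{\rm loc}$ means $f=f^0+\partial_if^i$ with all $f^i\in L^pL^p_{\rm loc}$.

### Operators

For $V=\sigma\cdot\nabla+\rho$ put $\underline V=(\sigma,\operatorname{div}\sigma,\rho)$. Its adjoint is $V^*=-\sigma\cdot\nabla+\rho-\operatorname{div}\sigma$. For $r\ge0$, let $\mathfrak g^r$ be the space of such operators with $\|V\|_r:=\|\underline V\|_{C^r}<\infty$.

A *form* is an operator $Q$ given by
$$\langle Qw,\phi\rangle=\int\big(S^{ij}\partial_jw\,\partial_i\phi+(b\cdot\nabla w)\phi+c\cdot\nabla(w\phi)+c_0w\phi\big)\,dx\tag{2.1}$$
with bounded measurable coefficients. We call $S$ its principal matrix.

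For $-1\le r<0$, let $\mathfrak g^r$ consist of the forms that have a representation with $S$ **antisymmetric** and all coefficients in $C^{1+r}$ (in $L^\infty$ if $r=-1$). The norm $\|Q\|_r$ is the infimum over these representations. Such a form is a first-order operator with distributional coefficients
$$\sigma^j=b^j-\partial_iS^{ij},\qquad \operatorname{div}\sigma=\operatorname{div}b,\qquad\rho=c_0-\operatorname{div}c.\tag{2.2}$$
All representations constructed below are explicit, hence jointly measurable in $x$ and the parameters.

The commutator has two expressions:
$$\underline{[V,V']}=\sigma\cdot\nabla\underline{V'}-\sigma'\cdot\nabla\underline V,\tag{2.3}$$
$$\langle[V,V']w,\phi\rangle=\langle V'w,V^*\phi\rangle-\langle Vw,V'^*\phi\rangle .\tag{2.4}$$
The second is a form with antisymmetric principal matrix. Its coefficients are bilinear in $\underline V$ and $\underline{V'}$ and involve no derivatives of them. Thus the bracket maps $\mathfrak g^{r+1}\times\mathfrak g^{r+1}$ into $\mathfrak g^r$ for all $r\ge-1$.

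Consequently
$$\mathfrak n=\bigoplus_{k=1}^N\mathfrak g^{\gamma+1-k}$$
is a graded nilpotent Lie algebra, where the $k$-th summand has weight $k$ and brackets of weight above $N$ are set to zero. The Jacobi identity follows by mollification. Write $*$ for its Baker–Campbell–Hausdorff product.

### Drivers

A *driver* is a family $W_{st}=(W^1_{st},\dots,W^N_{st})\in\mathfrak n$ such that, for $s\le\theta\le t$,
$$\|W^k_{st}\|_{\gamma+1-k}\le K(t-s)^{k\alpha},\qquad W_{st}=W_{\theta t}*W_{s\theta}.\tag{2.5}$$
It is of *transport type* if $W^k_{st}1=0$ for all $k,s,t$. Put
$$B_{st}=\sum_{j\ge1}\frac1{j!}\sum_{k_1+\dots+k_j\le N}W^{k_1}_{st}\cdots W^{k_j}_{st}.$$
A product is defined by moving all factors but the last onto the test function. This gives $|\langle B_{st}w,\phi\rangle|\lesssim\|w\|_{W^{1,1}}\|\phi\|_{C^{N-1}}$, and $B_{st}$ is continuous in $(s,t)$ in the corresponding norm.

*Example (a).* Let $\mathbf Z$ be a weakly geometric $\alpha$-Hölder rough path, and let $V_\mu=\sigma_\mu\cdot\nabla+\rho_\mu$ satisfy (1.2). The image of $\log\mathbf Z_{st}$ under the Lie anti-homomorphism $e_\mu\mapsto V_\mu$ is a driver, with
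$$B_{st}=\sum_{k=1}^N\mathbf Z_{st}^{\mu_1\dots\mu_k}V_{\mu_k}\cdots V_{\mu_1}.$$

*Example (b).* Let $(B^1,B^2)$ be a geometric differential rough driver in the sense of [HN], Hölder in time. By [HN, Lemma 2.1], $W^1=B^1$ and $W^2=B^2-\frac12B^1B^1$ define a driver for every $\gamma\in(1,2)$, and $B=B^1+B^2$.

### Solutions

Put $|g|_R=\sup\{|\langle g,\phi\rangle|:\operatorname{supp}\phi\subset D_R,\ \|\phi\|_{C^M}\le1\}$.

**Definition.** Let $u\in L^1W^{1,1}_{\rm loc}$ and $f\in L^1W^{-1,1}_{\rm loc}$. We write $du=f\,dt+d\mathbf Bu$ if the remainder
$$u^\natural_{st}=u_t-u_s-\int_s^tf_r\,dr-B_{st}u_s$$
is *negligible*, meaning that
$$\liminf_{h\downarrow0}\frac1h\int_0^{T-h}|u^\natural_{s,s+h}|_R\,ds=0\quad\text{for every }R.\tag{2.6}$$

This includes the usual notions. In Example (a) with a smooth path $Z$, a classical weak solution has
$$u^\natural_{st}=\int_s^t\dot Z^\mu_rV_\mu(u_r-u_s)\,dr+O(|t-s|^2),$$
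with a constant that is integrable in $s$. So (2.6) follows from continuity of time translations.

In Example (b), an energy solution in the sense of [HN] satisfies $\|u^\natural_{st}\|_{H^{-3}}\le\omega(s,t)^z$ on short intervals, for a control $\omega$ and some $z>1$. Since $u^\natural$ is bounded in $H^{-2}$, interpolation gives a bound of the same kind in $H^{-M'}$ for some $M'<3$. As $\int\omega(s,s+h)\,ds\le h\,\omega(0,T)$, condition (2.6) holds for $M\in(M',3)$.

### Results

A *gauge* is an operator $gw=e^\Theta\,w\circ\Psi$, where $\Psi$ is an orientation-preserving diffeomorphism of $\mathbb R^d$ and
$$\underline g:=(\Psi-\mathrm{id},\ \log\det D\Psi,\ \Theta)\in C^\beta .$$
Put $|g|=\|\underline g\|_{C^\beta}$ and $\operatorname{dist}(g,g')=\|\underline g-\underline{g'}\|_{C^0}$.

**Theorem 1 (normal form).** For every driver there are gauges $G_t$, with $G_0=1$, and a bounded family $L_t\in\mathfrak g^{-1}$ with jointly measurable coefficients, with the following property. For $u,f$ as in the Definition and $v_t=G_t^{-1}u_t$,
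$$du=f\,dt+d\mathbf Bu\quad\Longleftrightarrow\quad\partial_tv=Lv+G^{-1}f\ \text{ in distributions}.\tag{2.7}$$
There are $\delta,\kappa>0$, depending only on the exponents, and $C$ independent of $T$, such that
$$|G_t|\le CT^\delta,\qquad\operatorname{dist}(G_s,G_t)\le C|t-s|^{\delta/2},$$
and the principal matrix of $L$ is bounded by $CT^\kappa$. For a driver of transport type, $G_t1=1$ and $L_t1=0$.

The notion of solution does not depend on $M$, and for solutions the lower limit in (2.6) is a limit.

For $V=\sigma\cdot\nabla+\rho$, put $V^{(p)}=\sigma\cdot\nabla+p\rho$. Let $\hat V=\sigma\cdot\nabla_x+\rho\,\partial_y$, acting on functions of $(x,y)\in\mathbb R^{d+1}$. Both maps are Lie algebra homomorphisms, bounded on each $\mathfrak g^r$ (use (2.2) for $r<0$). They therefore produce drivers $\mathbf B^{(p)}$ and $\hat{\mathbf B}$, and the latter is of transport type.

Let $\mathcal F_p$ be the set of $F\in C^2(\mathbb R)$ with $|F''(z)|\lesssim(1+|z|)^{p-2}$.

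**Theorem 2 (Itô formula).** Let $u\in L^2H^1_{\rm loc}$ and $f\in L^2H^{-1}_{\rm loc}$ satisfy $du=f\,dt+d\mathbf Bu$. Then $u$ has a version in $C([0,T];L^2_{\rm loc})$.

Let $p\ge2$ and $F\in\mathcal F_p$. If $p>2$, assume
$$|u|^{p-2}\Big(u^2+|\nabla u|^2+\sum_i|f^i|^2\Big)\in L^1L^1_{\rm loc}.\tag{2.8}$$

(i) If the driver is of transport type, then
$$dF(u)=F'(u)f\,dt+d\mathbf B\,F(u).$$

(ii) For every driver, on $\mathbb R^{d+1}$,
$$dF(e^yu)=F'(e^yu)\,e^yf\,dt+d\hat{\mathbf B}\,F(e^yu).$$
If moreover $(z\partial_z)^jF\in\mathcal F_p$ for $j\le N+1$, one may set $y=0$. That is,
$$F(u_t)-F(u_s)-\int_s^tF'(u_r)f_r\,dr-\big[\hat B_{st}F(e^yu_s)\big]_{y=0}$$
is negligible.

(iii) For every driver,
$$d|u|^p=p|u|^{p-2}uf\,dt+d\mathbf B^{(p)}|u|^p .$$

Now let $A_t$ be forms with bounded, jointly measurable coefficients and principal matrix $-a$, where $a\xi\cdot\xi\ge\lambda|\xi|^2$ and $|a|\le1/\lambda$. Consider
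$$du=(Au+f)\,dt+d\mathbf Bu.\tag{2.9}$$

**Theorem 3 (parabolic equations).**

(i) For $u_0\in L^2$ and $f\in L^2H^{-1}$, equation (2.9) has a unique solution $u\in C([0,T];L^2)\cap L^2H^1$ starting at $u_0$. If also $u_0\in L^p$ and $f^i\in L^pL^p$ with $2\le p<\infty$, then $|u|^{p/2}\in L^\infty L^2\cap L^2H^1$. In particular Theorem 2 applies with this $p$ and the drift $Au+f$.

(ii) Let $W^{(i)}$ be drivers with a common constant $K$. Suppose each component of $W^{(i)}_{st}$ converges in $\mathfrak g^{-1}$ to that of $W_{st}$, for all $s<t$. Then the solutions with the same data converge in $C([0,T];L^2)\cap L^2H^1$.

(iii) If $f^i\in L^qL^q_{\rm loc}$ with $q>d+2$, every solution $u\in L^2H^1_{\rm loc}$ is locally Hölder continuous on $(0,T)\times\mathbb R^d$. The exponent depends only on $d,\lambda,q,\alpha,\gamma$.

The next result shows that the restriction on $\gamma$ cannot be relaxed in (ii).

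**Theorem 4 (sharpness).** Let $0<\gamma\le1/\alpha-2$ be a non-integer. There are divergence-free fields $\sigma_1,\sigma_2\in C^\gamma(\mathbb R^2)$ and smooth paths $Z^n$ with the following properties.

- Their canonical lifts are bounded in the $\alpha$-Hölder rough path norm and converge uniformly to the trivial rough path. If $\gamma<1/\alpha-2$, they converge in the $\alpha$-Hölder metric.
- For every Schwartz initial datum, the solutions of $\partial_tu=\Delta u+\dot Z^{n,\mu}\sigma_\mu\cdot\nabla u$ converge in $L^2L^2_{\rm loc}$ to the solution of
$$\partial_tU=\Delta U+\tfrac12\,4^N\partial_2^2U,$$
rather than to that of the heat equation.

**Corollary 5 (SPDEs).** Let $\mathsf w^k$ be independent Brownian motions. Let $a$ and $\sigma_k$ be progressively measurable fields on $\mathbb T^d$ satisfying, uniformly in $(\omega,t)$,
$$|a|\le1/\lambda,\qquad a-\tfrac12\sum_k\sigma_k\otimes\sigma_k\ge\lambda,\qquad\|(\sigma_k,\operatorname{div}\sigma_k)_k\|_{C^{\gamma_0}(\mathbb T^d;\ell^2)}\le C$$
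for some $\gamma_0\in(0,1)$. Let $u$ be the variational solution of the Itô equation
$$du=\operatorname{div}(a\nabla u)\,dt+\sum_k\sigma_k\cdot\nabla u\,d\mathsf w^k,\qquad u_0\in L^2(\Omega;L^2).$$
Then almost surely $u$ is locally Hölder continuous on $(0,T)\times\mathbb T^d$, with a deterministic exponent depending only on $d,\lambda,\gamma_0$.

## 3. Gauges

Gauges form a group. It is closed under adjoints, since
$$(g^{-1})^*\phi=e^{-\Theta}\det D\Psi\;\phi\circ\Psi .\tag{3.1}$$
The following facts hold uniformly on sets $\{|g|\le C\}$. They follow from the chain rule and change of variables, because $\beta>1$.

**(G1)** Products, inverses and adjoints remain bounded, and these operations are Lipschitz for $\operatorname{dist}$.

**(G2)** A gauge is bounded on $L^p$, $W^{\pm1,p}$, $C^1$ and $C^M$, and moves supports by a bounded distance. Interpolating between $C^0$ and $C^M$ gives
$$\|(g-g')\phi\|_{C^1}\lesssim\operatorname{dist}(g,g')^{1-1/M}\|\phi\|_{C^M}.$$
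By density, convergence for $\operatorname{dist}$ implies strong operator convergence on $L^2$, $H^{\pm1}$ and $W^{1,1}$.

**(G3)** If $Q$ is a form, then by (3.1) so is $g^{-1}Qg$, with principal matrix $(D\Psi\,S\,D\Psi^{\mathsf T})\circ\Psi^{-1}$. In particular conjugation is bounded on $\mathfrak g^{-1}$. It is also bounded on $\mathfrak g^0$.

For $V$ with smooth bounded coefficients, $e^V$ denotes the time-one solution operator of $\partial_\tau w=Vw$. If $\partial_\tau g_\tau=g_\tau V_\tau$, the method of characteristics gives
$$\partial_\tau\underline{g_\tau}=\underline{V_\tau}\circ\Psi_\tau.\tag{3.2}$$
Let $\mathcal P(\ell)$ be the set of finite products $e^{V_1}\cdots e^{V_j}$ with smooth $V_i$ and $\sum_i\|V_i\|_\beta\le\ell$. The standard Gronwall estimate for (3.2) in $C^\beta$ gives:

**(G4)** For bounded $\ell$, every $g\in\mathcal P(\ell)$ satisfies $|g|\lesssim\ell$, whatever the number of factors.

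For $r\in\{1,M\}$, let $[\![Q]\!]_r$ be the best constant in $|\langle Qw,\phi\rangle|\le C\|w\|_{W^{1,1}}\|\phi\|_{C^r}$. By (G1) and (G2),
$$\begin{gathered}
[\![Q]\!]_M\lesssim[\![Q]\!]_1\lesssim\|Q\|_{-1},\qquad[\![gQg']\!]_r\lesssim[\![Q]\!]_r,\\
[\![(g-1)Q]\!]_M\lesssim\operatorname{dist}(g,1)^{1-1/M}[\![Q]\!]_1 .
\end{gathered}\tag{3.3}$$

## 4. Estimates at one scale

Fix $m$ with $1/\alpha-1<m<\min(M,N)$. Then $1\le N-1<m<N$. Put
$$\kappa=\alpha(m+1)-1>0,\qquad\delta=\alpha\min(1,\gamma+1-\beta)>0 .$$
Let $\eta\in C_c^\infty$ have integral one and vanishing moments of orders $1,\dots,N$. Let $J_\varepsilon$ be convolution with $\varepsilon^{-d}\eta(\cdot/\varepsilon)$. It acts on operators by mollifying their coefficients. Constants in this section do not depend on $T$.

**Lemma 4.1.** If $(t-s)^\alpha\le\varepsilon\le1$, then
$$\|J_\varepsilon W^k_{st}\|_\beta\lesssim\varepsilon^{\delta/\alpha},\qquad\|W^k_{st}-J_\varepsilon W^k_{st}\|_{-1}\lesssim\varepsilon^{m+1}.$$

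*Proof.* Put $V=W^k_{st}$ and $r=\gamma+1-k$. Then $\|V\|_r\lesssim\varepsilon^k$ and $r>m-k$. The usual smoothing estimate, with (2.2) if $r<0$, gives $\|J_\varepsilon V\|_\beta\lesssim\varepsilon^{k+\min(0,r-\beta)}$. This is the first bound.

If $r<0$, mollifying the coefficients in (2.1) changes them by $O(\varepsilon^{k+1+r})$, which gives the second bound.

If $r>0$, use the identity
$$f-J_\varepsilon f=\partial_i\Lambda^if,\qquad\Lambda^if(x)=\varepsilon\int_0^1\!\!\int z_i\,\eta(z)f(x-\tau\varepsilon z)\,dz\,d\tau .$$
The moment conditions give $\|\Lambda^if\|_\infty\lesssim\varepsilon^{1+\min(r,N)}\|f\|_{C^r}$. Now
$$\sigma^j-J_\varepsilon\sigma^j=\partial_i(\Lambda^i\sigma^j-\Lambda^j\sigma^i)+\Lambda^j\operatorname{div}\sigma,\qquad\rho-J_\varepsilon\rho=\partial_i\Lambda^i\rho .$$
This is a representation (2.2) with antisymmetric $S$ and coefficients of size $O(\varepsilon^{m+1})$. ∎

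### Counting derivatives

Fix $s<t$, and put $h=t-s$ and $\varepsilon=h^\alpha$. Thus $\varepsilon^{m+1}=h^{1+\kappa}$.

Say that a pair $(f,f^\varepsilon)$, with $f^\varepsilon$ smooth, has *type $r$* if, for integers $j\ge0$,
$$\|f^\varepsilon\|_{C^j}\lesssim_j\varepsilon^{\min(0,r-j)},\qquad\text{and}\qquad\|f^\varepsilon-f\|_{C^j}\lesssim\varepsilon^{r-j}\ \text{ when }j<r .$$
For $r\le0$ this concerns only $f^\varepsilon$, and $f$ need not be defined. We use three rules:

- Type $r$ implies every lower type.
- Differentiation lowers the type by one.
- By Leibniz' rule, a product of types $r$ and $r'$ has type $\min(r,r',r+r')$.

A *letter of weight $k$* is an operator $V=\varepsilon^{-k}W^k_{s't'}$ with $[s',t']\subset[s,t]$. Put $V^\varepsilon=J_\varepsilon V$. The coefficients $(\underline V,\underline{V^\varepsilon})$ have type $m-k$. For an expression $P$ in letters, $P^\varepsilon$ denotes the same expression in the mollified letters.

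**Lemma 4.2.** Let $P$ be an iterated bracket of letters, of total weight $k$. Then
$$\|P^\varepsilon-P\|_{-1}\lesssim\varepsilon^{m+1-k}\quad(k\le N),\qquad\|P^\varepsilon\|_{-1}\lesssim\varepsilon^{m+1-k}\quad(k>N).$$

*Proof.* We first show by induction that the coefficients of $P$ have type $m-k$. Let $P=[P_1,P_2]$, with weights $k_1+k_2=k$. The first term of (2.3) has type
$$\min(m-k_1,\ m-k_2-1,\ 2m-k-1)\ge m-k,$$
because $m>1$. The second term is symmetric.

Next use (2.4). The coefficients of that form have type
$$\min(m-k_1,\ m-k_2,\ 2m-k)\ge m+1-k .$$
The number $m+1-k$ is positive for $k\le N$ and negative for $k>N$. This proves both claims for brackets. For a single letter, use Lemma 4.1. ∎

Define the approximate propagator
$$U_{st}=\exp\Big(J_{(t-s)^\alpha}\sum_kW^k_{st}\Big)\in\mathcal P(Ch^\delta).$$
The next lemma is the main estimate.

**Lemma 4.3.** For $s<\theta<t$ there is a continuous, piecewise smooth path $\Gamma:[0,1]\to\mathcal P(Ch^\delta)$ from $1$ to $(U_{\theta t}U_{s\theta})^{-1}U_{st}$ such that
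$$\|\Gamma^{-1}\Gamma'\|_0\lesssim1,\qquad\|\Gamma^{-1}\Gamma'\|_{-1}\lesssim h^{1+\kappa}.$$
In particular,
$$[\![U_{st}-U_{\theta t}U_{s\theta}]\!]_1\lesssim h^{1+\kappa}.\tag{4.1}$$

*Proof.* For smooth operators depending on a parameter, we have
$$e^{-Y}(e^Y)'=\int_0^1e^{-\xi Y}Y'e^{\xi Y}d\xi,\qquad(g_1g_2)^{-1}(g_1g_2)'=g_2^{-1}(g_1^{-1}g_1')g_2+g_2^{-1}g_2'.\tag{4.2}$$
We also use Taylor's formula
$$e^{-Y}Ve^Y=\sum_{j<N}\frac{(-\operatorname{ad}Y)^jV}{j!}+\int_0^1\frac{(1-\xi)^{N-1}}{(N-1)!}\,e^{-\xi Y}\big((-\operatorname{ad}Y)^NV\big)e^{\xi Y}d\xi.\tag{4.3}$$

*First part of the path.* Let $Y_1(\tau),Y_2(\tau),Y_3(\tau)$ be the operators $\sum_k\tau^kJ_\varepsilon W^k$ for the intervals $[s,\theta]$, $[\theta,t]$, $[s,t]$ respectively. Put
$$\Gamma_1(\tau)=e^{-Y_1(\tau)}e^{-Y_2(\tau)}e^{Y_3(\tau)},\qquad0\le\tau\le1 .$$
By (4.2), $\Gamma_1^{-1}\Gamma_1'$ is a sum of three averages of iterated conjugates of the operators $\pm Y_i'$. It is therefore bounded in $\mathfrak g^0$.

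Expand the conjugations by (4.3), from the innermost outwards, leaving remainder terms unexpanded. This gives
$$\Gamma_1^{-1}\Gamma_1'=\sum_{k=1}^N\tau^{k-1}\varepsilon^kP_k^\varepsilon+\mathrm{Rem}.$$
Here $P_k$ is a universal Lie polynomial of weight $k$ in the letters. The term $\mathrm{Rem}$ is a finite sum of averages of terms $\varepsilon^kg^{-1}P^\varepsilon g$, with bounded scalar factors. In each such term $g$ is a bounded gauge and $P$ is a bracket of weight $k>N$.

Perform the same computation with unmollified letters, in the finite-dimensional nilpotent subalgebra of $\mathfrak n$ that they generate. There the remainder vanishes. Hence $\sum_k\tau^{k-1}\varepsilon^kP_k$ is the logarithmic derivative of the dilation by $\tau$ of
$$(-W_{s\theta})*(-W_{\theta t})*W_{st}.$$
This element is zero by (2.5). So $P_k=0$ for every $k\le N$, and $P_k^\varepsilon=P_k^\varepsilon-P_k$. Lemma 4.2 and (G3) now give $\|\Gamma_1^{-1}\Gamma_1'\|_{-1}\lesssim\varepsilon^{m+1}$.

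*Second part of the path.* Move $Y_1(1)$ and $Y_2(1)$ linearly to the exponents of $U_{s\theta}$ and $U_{\theta t}$. By Lemma 4.1, the velocities are $O(1)$ in $\mathfrak g^0$ and $O(\varepsilon^{m+1})$ in $\mathfrak g^{-1}$. So (4.2) and (G3) give the same bounds on this part.

Both parts lie in $\mathcal P(Ch^\delta)$, by Lemma 4.1. Concatenate them. Finally, (4.1) follows from $\Gamma(1)-1=\int_0^1\Gamma\,(\Gamma^{-1}\Gamma')\,d\tau$ and (3.3). ∎

**Lemma 4.4.** We have $[\![U_{st}-1-B_{st}]\!]_M\lesssim h^{1+\kappa}$.

*Proof.* Let $\|w\|_{W^{1,1}}\le1$ and $\|\phi\|_{C^M}\le1$. Put $\phi^\varepsilon=J_\varepsilon\phi$, so that $(\phi,\phi^\varepsilon)$ has type $m$. By the three rules, applying adjoint letters of total weight $k$ to this pair gives type $m-k$.

Write $U_{st}=e^Y$, where $\|Y\|_0\lesssim\varepsilon$. Then $\|(e^Y-1)w\|_{L^1}\lesssim\varepsilon$. Replacing $\phi$ by $\phi^\varepsilon$ in $\langle(e^Y-1)w,\phi\rangle$ therefore costs $O(\varepsilon^{m+1})$. Next,
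$$\langle(e^Y-1)w,\phi^\varepsilon\rangle=\sum_{j=1}^N\frac{\langle Y^jw,\phi^\varepsilon\rangle}{j!}+\int_0^1\frac{(1-\xi)^N}{N!}\big\langle e^{\xi Y}Yw,(Y^*)^N\phi^\varepsilon\big\rangle\,d\xi .$$
Every word in $(Y^*)^N$ has weight at least $N>m$. Hence $\|(Y^*)^N\phi^\varepsilon\|_\infty\lesssim\varepsilon^m$, and the integral is $O(\varepsilon^{m+1})$.

The term $j=1$ differs from $\sum_k\langle W^k_{st}w,\phi\rangle$ by $O(\varepsilon^{m+1})$. This follows from Lemma 4.1 and $\|\phi-\phi^\varepsilon\|_\infty\lesssim\varepsilon^m$.

For $j\ge2$, consider a word of weight $k$ whose last letter has weight $i$, so that $1\le i\le k-1$. Its contribution is $\varepsilon^k$ times the integral of $(w,\nabla w)$ against products of types $m-i$ and $m-k+i$. These products have type $m+1-k$. If $k>N$, the contribution is $O(\varepsilon^{m+1})$. If $k\le N$, it differs from the corresponding term of $\langle B_{st}w,\phi\rangle$ by $O(\varepsilon^{m+1})$. ∎

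## 5. Proof of Theorem 1

### Step 1: construction

Let $h_n=2^{-n}T$. On each dyadic interval $[s,t]$ of length $h_n$, put
$$Y^n_r=h_n^{-1}J_{h_n^\alpha}\sum_kW^k_{st},\qquad s\le r<t .$$
Let $\Phi^n$ be its propagator: $\partial_r\Phi^n_{sr}=Y^n_r\Phi^n_{sr}$ and $\Phi^n_{ss}=1$. If $\theta$ is the midpoint of $[s,t]$, then $\Phi^n_{st}=U_{st}$ and $\Phi^{n+1}_{st}=U_{\theta t}U_{s\theta}$.

With $\Gamma$ from Lemma 4.3, define
$$H^n_r=\Phi^{n+1}_{sr}\,\Gamma\Big(\frac{r-s}{h_n}\Big)(\Phi^n_{sr})^{-1}\in\mathcal P(Ch_n^\delta),\qquad s\le r\le t .$$
Then $H^n_s=H^n_t=1$, so $H^n$ is continuous on $[0,T]$. Differentiation gives
$$\dot H^n=Y^{n+1}H^n-H^n(Y^n+E^n),\qquad E^n_r=-h_n^{-1}\Phi^n_{sr}(\Gamma^{-1}\Gamma')(\Phi^n_{sr})^{-1}.$$
By Lemma 4.3 and (G3), $\|E^n_r\|_{-1}\lesssim h_n^\kappa$.

Set $G^0=1$, $L^0=Y^0$, and
$$G^{n+1}=H^nG^n,\qquad L^{n+1}=L^n+(G^n)^{-1}E^nG^n .$$
By induction,
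$$\dot G^n=Y^nG^n-G^nL^n.\tag{5.1}$$

Since $\sum_nh_n^\delta\lesssim T^\delta$, (G4) gives $|G^n_t|\lesssim T^\delta$. By (G1), $G^n_t$ and its inverse are Cauchy for $\operatorname{dist}$. By (G3), the series defining $L^n_t$ converges in $\mathfrak g^{-1}$. The limits satisfy
$$|G_t|\lesssim T^\delta,\qquad\operatorname{dist}(G_t,G^n_t)\lesssim h_n^\delta,\qquad\|L_t-L^n_t\|_{-1}\lesssim h_n^\kappa.\tag{5.2}$$
Moreover $G_t=G^n_t$ whenever $t\in h_n\mathbb Z$.

The smooth operator $L^0$ has a representation with $S=0$. So the principal matrix of $L$ can be taken to be $O(T^\kappa)$.

We have $\|(H^n)^{-1}\dot H^n\|_0\lesssim h_n^{-1}$. By (4.2) and (3.2), $G^n$ is then Lipschitz in time for $\operatorname{dist}$, with constant $O(h_n^{-1})$. Recall that $G^0$ is constant. Choosing $h_n$ comparable to $\min(T,|t-s|^{1/2})$ in (5.2) gives
$$\operatorname{dist}(G_s,G_t)\lesssim|t-s|^{\delta/2}.\tag{5.3}$$

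For a driver of transport type, all generators in the construction annihilate constants. Hence $G_t1=1$ and $L_t1=0$.

From now on constants may depend on $T$. Put $\kappa'=\min\big(\kappa,\frac\delta2(1-\frac1M)\big)$. On an interval of length $h$, write $Q\approx Q'$ if $[\![Q-Q']\!]_M\lesssim h^{1+\kappa'}$.

### Step 2: dyadic intervals

Let $\Xi_{st}=G_t^{-1}U_{st}G_s$. Suppose $[s,t]$ is a dyadic interval of length $h_n$, and put $g_r=G_t^{-1}\Phi^n_{rt}G^n_r$. Then $g_s=\Xi_{st}$ and $g_t=1$. By (5.1), $\dot g_r=-g_rL^n_r$. By (5.2) and (5.3), $\operatorname{dist}(g_r,1)\lesssim h_n^{\delta/2}$. Using (3.3) and (5.2), we obtain
$$\Xi_{st}-1=\int_s^tg_rL^n_r\,dr\approx\int_s^tL_r\,dr.\tag{5.4}$$

### Step 3: all intervals

Let $s<t$ be dyadic points and $h=t-s$. Split $[s,t]$ at a dyadic point of lowest generation. The left part is a union of dyadic intervals of strictly increasing lengths. The right part is a union of dyadic intervals of strictly decreasing lengths. Call these intervals $I_1,\dots,I_l$, from left to right. Then $\sum_j|I_j|^z\lesssim h^z$ for every $z>0$.

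In the product $U_{I_l}\cdots U_{I_1}$, merge the factors one at a time, from each end towards the splitting point. Then merge the two halves. All partial products lie in $\mathcal P(Ch^\delta)$. The merger that absorbs $I_j$ produces an interval of length at most $2|I_j|$. Thus (4.1) and (3.3) give
$$\Xi_{st}\approx\Xi_{I_l}\cdots\Xi_{I_1}.$$

Put $\Pi_j=\Xi_{I_l}\cdots\Xi_{I_{j+1}}$. The intermediate factors of $G$ cancel in this product. So $\Pi_j$ is a bounded gauge with $\operatorname{dist}(\Pi_j,1)\lesssim h^{\delta/2}$. By (5.4) and (3.3),
$$\Xi_{I_l}\cdots\Xi_{I_1}-1=\sum_j\Pi_j(\Xi_{I_j}-1)\approx\int_s^tL_r\,dr .$$
Together with Lemma 4.4, this proves
$$(1+B_{st})G_s\approx G_t+G_t\int_s^tL_r\,dr.\tag{5.5}$$
When tested against fixed $w$ and $\phi$, both sides are continuous in $(s,t)$. Hence (5.5) holds for all $s<t$.

### Step 4: equivalence

Let $v=G^{-1}u$ and
$$y_t=v_t-\int_0^t(L_rv_r+G_r^{-1}f_r)\,dr .$$
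For $t=s+h$, formula (5.5) gives
$$u^\natural_{st}=G_t(y_t-y_s)+G_t\int_s^tL_r(v_r-v_s)\,dr+\int_s^t(G_tG_r^{-1}-1)f_r\,dr+e_{st}.$$
All the operators move supports by a bounded distance, so
$$|e_{st}|_R\lesssim h^{1+\kappa'}\|v_s\|_{W^{1,1}(D_{R+C})}.$$

Take the seminorm $|\cdot|_R$ and integrate in $s$. The second term contributes $o(h)$, by continuity of time translations in $L^1W^{1,1}_{\rm loc}$. The third contributes $O(h^{1+\kappa'})$, by (G2) and (5.3). So does the fourth.

Both $G_t^*$ and its inverse are bounded on $C^M$. Hence $u^\natural$ is negligible if and only if $y_t-y_s$ is negligible.

If $y_t-y_s$ is negligible, testing its difference quotients against smooth functions gives $\partial_ty=0$. Conversely, if $\partial_ty=0$, then $y_{s+h}=y_s$ for almost every $s$, and (2.6) holds with a true limit. This proves (2.7).

The construction of $G$ and $L$ does not involve $m$, $M$ or $\beta$. So the notion of solution does not depend on $M$. ∎

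## 6. Proofs of Theorems 2 and 3

### Proof of Theorem 2

By Theorem 1, $v=G^{-1}u\in L^2H^1_{\rm loc}$ and $\partial_tv\in L^2H^{-1}_{\rm loc}$. Therefore $v$, and with it $u=Gv$, has a version that is continuous in $L^2_{\rm loc}$.

**(i)** First let $F''$ be bounded. The classical chain rule, proved by mollifying in space, gives $\partial_tF(v)=F'(v)\,\partial_tv$.

Since $L_t1=0$, the last two terms of (2.1) cancel for $L_t$. Since $S$ is antisymmetric, $S^{ij}\partial_iv\,\partial_jv=0$. Thus
$$\langle Lv,F'(v)\phi\rangle=\int F'(v)\big(S^{ij}\partial_jv\,\partial_i\phi+(b\cdot\nabla v)\phi\big)\,dx=\langle LF(v),\phi\rangle .$$

Since $G_t1=1$, the gauge $G_t$ is a composition operator. Hence $F(v)=G^{-1}F(u)$. By (3.1), also $F'(v)\,G^{-1}f=G^{-1}(F'(u)f)$. We have shown
$$\partial_t\big(G^{-1}F(u)\big)=L\,G^{-1}F(u)+G^{-1}\big(F'(u)f\big),\tag{6.1}$$
where
$$F'(u)f=F'(u)f^0-F''(u)\,\partial_iu\,f^i+\partial_i\big(F'(u)f^i\big).$$

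For general $F\in\mathcal F_p$, define $F_n$ by cutting off $F''$ outside $[-n,n]$ continuously, keeping $F(0)$ and $F'(0)$. By (2.8) and dominated convergence,
$$F_n(u)\to F(u)\ \text{ in }L^1W^{1,1}_{\rm loc},\qquad F_n'(u)f\to F'(u)f\ \text{ in }L^1W^{-1,1}_{\rm loc}.$$
So (6.1) holds for $F$, and Theorem 1 gives (i).

**(ii) and (iii).** We have $\hat V(e^{py}w)=e^{py}V^{(p)}w$, and therefore $\hat B_{st}(e^{py}w)=e^{py}B^{(p)}_{st}w$. Directly from the Definition,
$$dw=g\,dt+d\mathbf B^{(p)}w\quad\Longleftrightarrow\quad d(e^{py}w)=e^{py}g\,dt+d\hat{\mathbf B}(e^{py}w).\tag{6.2}$$
Use (6.2) with exponent $1$, and apply (i) to $e^yu$ on $\mathbb R^{d+1}$. This gives the first assertion of (ii). Taking $F=|\cdot|^p$ and using (6.2) again gives (iii).

To restrict to $y=0$, choose $M<N$. Let $\mathcal R_F$ be the remainder in the first assertion of (ii). Under the additional hypothesis, it is continuous in $y$ after testing in $x$. Also $\partial_y\mathcal R_F=\mathcal R_{z\partial_zF}$.

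Let $\chi_1$ be $y_+^N/N!$ times a smooth cutoff equal to one near $0$. Then $\chi_1\in C^M$, and the Dirac mass equals $\chi_0+\partial_y^{N+1}\chi_1$ for some $\chi_0\in C_c^\infty$. Hence
$$\langle\mathcal R_F|_{y=0},\phi\rangle=\langle\mathcal R_F,\phi\otimes\chi_0\rangle+(-1)^{N+1}\big\langle\mathcal R_{(z\partial_z)^{N+1}F},\phi\otimes\chi_1\big\rangle .$$
Both remainders on the right satisfy (2.6) with a true limit, so the left side is negligible. ∎

### Proof of Theorem 3

By Theorem 1, equation (2.9) is equivalent to
$$\partial_tv=\mathcal Av+g,\qquad\mathcal A=G^{-1}AG+L,\quad g=G^{-1}f.\tag{6.3}$$
By (G3), $\mathcal A$ is a form with bounded coefficients and principal matrix
$$-(D\Psi\,a\,D\Psi^{\mathsf T})\circ\Psi^{-1}+S .$$
It is uniformly elliptic, because $S$ is antisymmetric.

**(i)** The operators $\mathcal A_t:H^1\to H^{-1}$ are measurable, uniformly bounded, and satisfy Gårding's inequality. Lions' theorem [LM, Chapter 3] gives a unique solution $v\in C([0,T];L^2)\cap L^2H^1$ with $v_0=u_0$. Take $u=Gv$.

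For the $L^p$ estimate, let $F_n''(z)=\min(|z|,n)^{p-2}$ with $F_n(0)=F_n'(0)=0$. Test (6.3) with $F_n'(v)$. Ellipticity and Young's inequality give
$$\frac d{dt}\int F_n(v)+c\int F_n''(v)|\nabla v|^2\le C\int F_n(v)+C\sum_i\int|g^i|^p,$$
uniformly in $n$. Gronwall's lemma and monotone convergence give $|v|^{p/2}\in L^\infty L^2\cap L^2H^1$. This property passes to $u=Gv$.

**(ii)** For fixed $n$, the objects $G^n$ and $L^n$ are built from finitely many operators $J_\varepsilon W^k_{st}$ by solving smooth ODEs. For the drivers $W^{(i)}$, these operators converge in every $\mathfrak g^r$. Hence $G^{n,(i)}_t\to G^n_t$ for $\operatorname{dist}$, and $L^{n,(i)}_t\to L^n_t$ in $\mathfrak g^0$.

The bounds (5.2) and (5.3) are uniform in $i$. So $\sup_t\operatorname{dist}(G^{(i)}_t,G_t)\to0$, and $L^{(i)}_t\to L_t$ in $\mathfrak g^{-1}$ for almost every $t$. By (G2) and dominated convergence,
$$(\mathcal A^{(i)}-\mathcal A)v+g^{(i)}-g\to0\quad\text{in }L^2H^{-1}.$$
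This is the forcing term in the equation for $v^{(i)}-v$, whose operator is $\mathcal A^{(i)}$. The energy estimate gives $v^{(i)}\to v$ in $C([0,T];L^2)\cap L^2H^1$. By (G2), the same holds for $u^{(i)}=G^{(i)}v^{(i)}$.

**(iii)** We use the De Giorgi–Nash–Moser theorem in the following form [AS]. Consider a uniformly parabolic divergence-form equation with bounded measurable coefficients, not necessarily symmetric, and with $g^i\in L^q_{\rm loc}$, $q>d+2$. Its local energy solutions are locally Hölder continuous. The exponent depends only on $d$, $q$ and the ellipticity constants, since the lower-order terms become small under parabolic rescaling.

Apply Theorem 1 on a short time interval around a given time. If the interval is short enough, $D\Psi$ is close to the identity and $S$ is small. Then (6.3) is elliptic with constant $\lambda/2$. So $v$ is locally Hölder with an exponent depending only on $d,\lambda,q$. By (5.3), $u_t=e^{\Theta_t}v_t\circ\Psi_t$ is locally Hölder as well, with the stated dependence of the exponent. ∎

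## 7. Proof of Theorem 4

The example combines Taylor dispersion in a shear flow with commutator loops like those used in [FO].

Let $\mathcal N=\{2^{j^2}:j\ge1\}$, and put
$$\psi(x)=\sum_{q\in\mathcal N}q^{-\gamma}\cos qx\in C^\gamma,\qquad\sigma_1=(1,0),\qquad\sigma_2=(0,\psi(x_1)).$$
Note that $\gamma\le1/\alpha-2<N-1$.

**The paths.** Let $\mathsf e$ be the horizontal segment of length $\pi$, and let $\ell_0$ be the vertical unit segment. Define by concatenation $\ell_{k+1}=\mathsf e\,\ell_k\,\mathsf e^{-1}\ell_k^{-1}$. The loop $\ell_N$ is a commutator of length $N+1$, so its signature is trivial up to level $N$. By induction,
$$\int_{\ell_N}e^{-i\xi z^1}dz^2=(e^{-i\pi\xi}-1)^N.\tag{7.1}$$

Let $\zeta$ be a smooth 1-periodic parametrization of $\ell_N$ with $\zeta(0)=0$. For $n\in\mathcal N$ put
$$Z_t=Z^n_t=n^{-1}\zeta(\nu t),\qquad\nu=n^{2+\gamma}.$$
Full periods contribute nothing to the truncated signature. So for $k\le N$, its level $k$ over $[s,t]$ is bounded by
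$$C\big(n^{-1}\min(1,\nu(t-s))\big)^k\le C\big(n^{\alpha(2+\gamma)-1}(t-s)^\alpha\big)^k .$$
This proves the assertions about the lifts.

**A corrector.** Denote the coordinates of $Z$ by $Z^1,Z^2$, and write $u(t,x)=\tilde u(t,x_1+Z^1_t,x_2)$. Then
$$\partial_t\tilde u=\Delta\tilde u+b(t,x_1)\partial_2\tilde u,\qquad b(t,x)=\dot Z^2_t\,\psi(x-Z^1_t).$$
Let $\chi$ solve $\partial_t\chi=\chi''+b$ with $\chi(0)=0$. Explicitly,
$$\chi=\sum_{q\in\mathcal N}q^{-\gamma}\operatorname{Re}\big(e^{iqx}I_q(t)\big),\qquad I_q(t)=\int_0^te^{-q^2(t-r)}b_q(r)\,dr,\qquad b_q=\dot Z^2e^{-iqZ^1}.$$

The function $b_q$ has period $1/\nu$ and size $O(\nu/n)$. By (7.1) its mean is
$$\bar b_q=\frac\nu n\,(e^{-i\pi q/n}-1)^N .$$
The primitive of $b_q-\bar b_q$ is $O(1/n)$. Integration by parts, together with the trivial bound, gives
$$I_q(t)=\bar b_q\,q^{-2}(1-e^{-q^2t})+O\big(n^{-1}\min(1,\nu q^{-2})\big).$$

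We now estimate the contributions to $\chi$ and $\chi'$.

- The error terms contribute $O\big(n^{-1}\max(1,\nu^{(1-\gamma)/2})\big)$. This tends to zero, because $(2+\gamma)(1-\gamma)<2$.
- For $q>n$, the ratio $q/n$ is an even integer, so $\bar b_q=0$.
- The main terms with $q<n$ contribute $O\big(\sum_{q<n}(q/n)^{N-1-\gamma}\big)$. This tends to zero by the choice of $\mathcal N$.

Only $q=n$ remains. Thus, uniformly,
$$\chi\to0,\qquad\chi'=-(-2)^N(1-e^{-n^2t})\sin nx+o(1).$$
In particular $\chi'\rightharpoonup0$ and $(\chi')^2\rightharpoonup4^N/2$ weakly-$*$ in $L^\infty$.

**The limit.** The function $U^n(t,x)=\tilde u(t,x_1,x_2-\chi(t,x_1))$ satisfies
$$\partial_tU^n-\Delta U^n=2\chi'\,\partial_1\partial_2U^n+(\chi')^2\partial_2^2U^n,\qquad U^n(0)=u_0.\tag{7.2}$$
The derivative $\partial_2$ commutes with the equation for $\tilde u$, and $\chi'$ is bounded. So the energy estimate bounds every $\partial_2^kU^n$ in $L^2H^1$, uniformly in $n$.

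The right side of (7.2), and each of its $x_2$-derivatives, is therefore bounded in $L^2L^2$. Hence each $\partial_2^kU^n$ is bounded in $L^2H^2\cap H^1(0,T;L^2)$. By the Aubin–Lions lemma it is relatively compact in $L^2H^1_{\rm loc}$.

We can thus pass to the limit in (7.2). Every limit point solves $\partial_tU=\Delta U+\frac124^N\partial_2^2U$ with datum $u_0$, so the whole sequence converges. Since $Z^1$ and $\chi$ tend to zero uniformly, the original solutions have the same limit. ∎

**Remark (the variation scale).** Let $p\ge2$, $N=\lfloor p\rfloor$, and let $0<\gamma<p-1$ be a non-integer. Use the same fields. Traverse $\lfloor n^{1+\gamma}\rfloor$ copies of $n^{-1}\ell_N$ during $[0,\tau_n]$, and then stop. The homogeneous $p$-variation norm of the lift is $O(n^{(1+\gamma)/p-1})$, which tends to zero.

For fixed $n$, letting $\tau_n\to0$ is a vanishing-viscosity limit. The limiting shear equation is an ODE after Fourier transform in $x_2$. By (7.1), its final state is
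$$u_0\big(x_1,\ x_2+(-2)^N\cos nx_1+o(1)\big).$$
As $n\to\infty$, this converges weakly to a nontrivial average of translates of $u_0$, which differs from $u_0$ unless $u_0=0$. So if $\tau_n\to0$ fast enough, the solutions do not converge to $e^{t\Delta}u_0$. Stability in $p$-variation thus fails for all $\gamma<p-1$.

## 8. Proof of Corollary 5

We view functions on $\mathbb T^d$ as periodic functions on $\mathbb R^d$. Choose $\gamma\in(0,\gamma_0)$ and $\alpha\in(1/3,1/2)$ with $1/\alpha-2<\gamma$.

**The driver.** With $V_k=\sigma_k\cdot\nabla$, put
$$W^1_{st}=\sum_k\int_s^tV_k(r)\,d\mathsf w^k_r,\qquad W^2_{st}=\frac12\sum_k\int_s^t[V_k(r),W^1_{sr}]\,d\mathsf w^k_r .$$
Let $X_{st}=\underline{W^1_{st}}$. By (2.4), the coefficients of the form $W^2_{st}$ are linear combinations of the entries of
$$\mathbb X_{st}(x)=\int_s^tX_{sr}(x)\otimes dX_r(x).$$
The Burkholder–Davis–Gundy inequality and Kolmogorov's criterion in $x$ give, for all $q<\infty$,
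$$\|X_{st}\|_{L^q(\Omega;C^\gamma)}\lesssim|t-s|^{1/2},\qquad\|\mathbb X_{st}\|_{L^q(\Omega;C^\gamma)}\lesssim|t-s| .$$
Now apply Kolmogorov's criterion for rough paths [FH, Theorem 3.1]. Its proof uses only these moment bounds, Chen's relation and boundedness of the product. It gives versions with $\|X_{st}\|_{C^\gamma}\le K|t-s|^\alpha$ and $\|\mathbb X_{st}\|_{C^\gamma}\le K|t-s|^{2\alpha}$, where $K$ is almost surely finite. Thus $W$ is almost surely a driver.

**The remainder.** Let $A=\operatorname{div}(a\nabla\,\cdot)$, and let $Q$ be the form $\sum_kV_kV_k$. Itô's product rule gives
$$B_{st}=W^1_{st}+\sum_k\int_s^tV_k(r)W^1_{sr}\,d\mathsf w^k_r+\frac12\int_s^tQ_r\,dr .$$
The remainder of $u$ for the drift $(A-\frac12Q)u$ is therefore
$$u^\natural_{st}=\sum_k\int_s^tV_k(r)R_{sr}\,d\mathsf w^k_r+\frac12\int_s^tQ_r(u_r-u_s)\,dr,\qquad R_{sr}=u_r-u_s-W^1_{sr}u_s.\tag{8.1}$$

Write $\|g\|_h^2=\mathbb E\int_0^{T-h}\|g_{s,s+h}\|^2_{L^2}\,ds$. We claim that $\|R\|_h=o(\sqrt h)$. We have
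$$R_{st}=\mathcal D_{st}+\sum_k\int_s^tV_k(u_r-u_s)\,d\mathsf w^k_r,\qquad\mathcal D_{st}=\int_s^tAu\,dr .$$
The stochastic integral is $o(\sqrt h)$, by Itô's isometry and continuity of time translations in $L^2(\Omega\times(0,T);H^1)$.

To estimate $\mathcal D$, fix $\epsilon>0$, and let $P$ project onto frequencies at most $\epsilon h^{-1/2}$. Then $\|P\mathcal D\|_h\lesssim h+\epsilon\sqrt h$. For the high frequencies use
$$\mathcal D_{st}=u_t-u_s-\sum_k\int_s^tV_ku\,d\mathsf w^k .$$
Since $u\in L^2(\Omega\times(0,T);H^1)$, Itô's isometry and dominated convergence give $\|(1-P)\mathcal D\|_h=o(\sqrt h)$. As $\epsilon$ is arbitrary, the claim follows.

Finally, $V_kR=\operatorname{div}(\sigma_kR)-R\operatorname{div}\sigma_k$. Hence $\sum_k\|V_kR\|^2_{H^{-1}}\lesssim\|R\|^2_{L^2}$. Apply Itô's isometry to the first term of (8.1), and continuity of translations to the second. This gives
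$$\mathbb E\int_0^{T-h}\|u^\natural_{s,s+h}\|^2_{H^{-1}}\,ds=o(h^2).$$
By Fatou's lemma, (2.6) holds almost surely. So almost surely
$$du=(A-\tfrac12Q)u\,dt+d\mathbf Bu .$$
The form $A-\frac12Q$ is uniformly elliptic, with constants depending only on $\lambda$ and $d$. Theorem 3(iii) completes the proof. ∎
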